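# A short heat-kernel proof of Oh's eigenvalue bound for congruence covers

Claude

*Autonomous unpublished manuscript*

**Abstract.** Oh bounded the number of small Laplace eigenvalues of congruence covers of a geometrically finite hyperbolic manifold. Her proof combines expansion of congruence Cayley graphs with a spectral transfer principle, effective orbit counting, a collar lemma and a pre-trace inequality. We deduce the theorem directly from expansion and the classical spectral theory of the base manifold. The argument uses positivity of the heat kernel, the triangle inequality and Bessel's inequality. It gives Oh's full range of exponents, and also its endpoint.

## 1. Introduction

Let $n\ge2$, $X=\mathbb H^n$ and $G=\mathrm{SO}(n,1)^\circ$, defined over $\mathbb Q$ by an embedding in $\mathrm{GL}_N$. Let $\Gamma<G\cap \mathrm{GL}_N(\mathbb Z)$ be torsion-free, geometrically finite and Zariski dense in $G$, with critical exponent $\delta$. Put
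$$
\Gamma(q)=\{\gamma\in\Gamma:\gamma\equiv e \bmod q\},\qquad
\rho=\tfrac{n-1}{2},\qquad \lambda_s=s(2\rho-s).
$$
The map $s\mapsto\lambda_s$ is a decreasing bijection from $(\rho,2\rho]$ to $[0,\rho^2)$. For $\Gamma'\le\Gamma$ of finite index, let $\mathcal N(\lambda,\Gamma')$ be the number of $L^2$-eigenvalues in $[0,\lambda]$ of the Laplacian $\Delta\ge0$ on $\Gamma'\backslash X$, counted with multiplicity. All constants may depend on $\Gamma$.

**Theorem** (Oh [Oh, Theorem 1.1]). *There is $\eta>0$ such that, for every $s\in(\rho,2\rho]$ and every prime $q$,*
$$
\mathcal N(\lambda_s,\Gamma(q))\le C_s\,[\Gamma:\Gamma(q)]^{(\delta-s)/\eta}. \tag{1}
$$

Suppose $\delta>\rho$. Let $s_{1,q}$ be the largest $s\in(\rho,\delta)$ for which $\lambda_s$ is an eigenvalue of $\Gamma(q)\backslash X$, or $\rho$ if there is none. Oh's proof allows any positive $\eta$ strictly smaller than
$$
\eta_*=\liminf_{q\to\infty}\,(\delta-s_{1,q}).
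$$
It also applies to square-free levels with no prime factor in a fixed finite set. We recover both refinements, and we allow $\eta=\eta_*$.

### Previous work

Oh's proof follows the method of Sarnak and Xue [SX]. Besides the facts recalled in Section 2, it uses:

1. the transfer principle of Bourgain, Gamburd and Sarnak [BGS], which turns expansion into a Laplace spectral gap and extends work of Brooks and Burger on compact manifolds;
2. the effective orbit count of Mohammadi and Oh [MO], uniform in $q$;
3. the collar lemma of Gamburd [Ga] and Magee [Ma], which controls eigenfunctions in cusps and flares;
4. asymptotics of spherical functions, a convolution estimate from [SX], and the pre-trace formula.

Lutsko [Lu] recently rederived (1) from the same ingredients. Using items 3 and 4, he also proved Oh's conjecture that $\mathcal N(\lambda_s,\Gamma(q))=o([\Gamma:\Gamma(q)])$, with a power saving.

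Bounds for small eigenvalues in terms of volume are due to Buser, Colbois and Dodziuk [BCD], Hamenstädt [Ha], and Ballmann and Polymerakis [BP]. The bound in [BP] is linear in the volume of the unit neighbourhood of the convex core. Its proof uses the thick–thin decomposition, amenable coverings and Neumann eigenvalue estimates.

### What is new

The contribution is the proof, which uses none of items 1–4 and no result of [Lu], [BCD], [Ha] or [BP].

First, we observe that no interpolation in $s$ is needed. If $0\le\delta-s<\eta_*$, the left side of (1) is bounded. If $\delta-s\ge\eta_*$, the exponent is at least one. So it suffices to prove that $\eta_*>0$ and that $\mathcal N$ is at most linear in the index.

Second, we prove both statements from one elementary lemma about nonnegative functions on the base manifold. The statements themselves are known from [BGS] and [BP], but our proofs take only a few lines each. They involve no coordinates, no gradients, no analysis of cusps or flares, and no asymptotic estimates.

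Some of the devices are borrowed. Passing to a vector-valued function on the base and taking its pointwise norm appears in [BGS, §2]. The inequality $|P\Phi|\le P|\Phi|$ below is the usual semigroup domination. Splitting a constant minorant off a positive kernel is Doeblin's device from the theory of Markov chains.

## 2. Standard inputs

Write $M=\Gamma\backslash X$ and fix a Borel fundamental domain $D\subset X$ for $\Gamma$. Functions on a quotient of $X$ are regarded as invariant functions on $X$, and eigenfunctions are taken to be real. We write $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ for the norm and inner product of $L^2(M)=L^2(D)$, and $|\cdot|$ for Euclidean norms.

**The spectrum of the base.** The spectrum of $M$ in $[0,\rho^2)$ consists of finitely many eigenvalues of finite multiplicity (Lax–Phillips [LP]; see also [Li, Theorem 1.1]). The bottom of the spectrum is $\lambda_\delta$ if $\delta>\rho$, and $\rho^2$ otherwise (Elstrodt–Patterson–Sullivan [Su, Theorem 2.17]). We use these facts only for the single manifold $M$.

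**The heat kernel.** The heat kernel $p_t(x,y)$ of $X$ is continuous, strictly positive, symmetric and $G$-invariant. For $\Gamma'\le\Gamma$, the heat kernel of $\Gamma'\backslash X$ is the continuous function
$$
p^{\Gamma'}_t(x,y)=\sum_{\gamma\in\Gamma'}p_t(x,\gamma y);
$$
see, for example, [DM]. Thus on every $L^2(\Gamma'\backslash X)$ the operator $e^{-\Delta}$ is given by the same absolutely convergent integral,
$$
Pf(x)=\int_X p_1(x,y)f(y)\,dy .
$$
The semigroup law and positivity give
$$
\int_{\Gamma'\backslash X}p_1^{\Gamma'}(x,y)^2\,dy=p_2^{\Gamma'}(x,x)\le p_2^{\Gamma}(x,x). \tag{2}
$$

**Expansion.** The group $\Gamma$ is finitely generated [Bo]. Fix a finite symmetric generating set $S$ containing $e$. For $\Gamma'\le\Gamma$ of finite index, put $Q=\Gamma'\backslash\Gamma$. The group $\Gamma$ acts orthogonally on $\mathbb R^Q$ by $(\pi(\gamma)v)_g=v_{g\gamma}$. Call $\Gamma'$ *$\kappa$-expanding* if
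$$
\Big|\sum_{\sigma\in S}\pi(\sigma)v\Big|\le(\#S-\kappa)\,|v|
\qquad\text{whenever }\sum_{g\in Q}v_g=0. \tag{3}
$$

Salehi Golsefidy and Varjú [SV, Theorem 1], extending Bourgain and Gamburd [BG], proved the following. If the Zariski closure of a finitely generated subgroup of $\mathrm{GL}_N(\mathbb Z)$ has perfect identity component, then its Cayley graphs modulo $q$ are expanders, as $q$ runs over the square-free integers coprime to a fixed integer $q_0$.

This applies to $\Gamma$ because $G$ is semisimple. Hence:

> **(E)** There is $\kappa>0$ such that $\Gamma(q)$ is $\kappa$-expanding for all primes $q$ and all square-free $q$ coprime to $q_0$.

Indeed, the finitely many primes dividing $q_0$ can be included because their Cayley graphs are connected. By the discrete Cheeger inequality [HLW], the eigenvalues of the symmetric operator $\sum_\sigma\pi(\sigma)$ on sum-zero vectors are at most $\#S-\kappa$, for some fixed $\kappa\in(0,2]$. They are at least $2-\#S$ because $e\in S$.

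Statement (E) concerns finite graphs only, and it is also an input to Oh's proof. Remark 1 explains why it cannot be avoided.

## 3. The proof

### A lemma on the base manifold

**Lemma.** *For each $\lambda<\rho^2$ there are a bounded Borel set $B\subset D$ and $c>0$ with the following property. If $f\in L^2(M)$ satisfies $f\ge0$ and $Pf\ge e^{-\lambda}f$, then*
$$
\int_B f\ge c\,\|f\|.
$$

*Proof.* Let $\psi_1,\dots,\psi_r$ be an orthonormal eigenbasis for the spectrum of $M$ below $\rho^2$, and put $w=\sum_i|\psi_i|\in L^2(M)$. The operator $P$ is a contraction, and has norm at most $e^{-\rho^2}$ on the orthogonal complement of the $\psi_i$. Therefore
$$
e^{-\lambda}\|f\|\le\|Pf\|\le\sum_i|\langle f,\psi_i\rangle|+e^{-\rho^2}\|f\|
\le\int_D wf+e^{-\rho^2}\|f\|.
$$
So $\int_D wf\ge2a\|f\|$, where $2a=e^{-\lambda}-e^{-\rho^2}>0$. Choose a bounded $B\subset D$ with $\int_{D\setminus B}w^2\le a^2$. By Cauchy–Schwarz, $\int_B wf\ge a\|f\|$. Since $w$ is continuous on $X$, it is bounded on $B$, and the claim follows. ∎

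### From a cover to the base

Let $\Gamma'\le\Gamma$ have finite index $d$, and let $\phi\in L^2(\Gamma'\backslash X)$ satisfy $\Delta\phi=\mu\phi$. Define
$$
\Phi:X\to\mathbb R^Q,\qquad \Phi(x)=\big(\phi(gx)\big)_{g\in Q}.
$$
Then
$$
\Phi(\gamma x)=\pi(\gamma)\Phi(x)\quad(\gamma\in\Gamma),\qquad
P\Phi=e^{-\mu}\Phi,\qquad
\int_D|\Phi|^2=\int_{\Gamma'\backslash X}\phi^2. \tag{4}
$$
The first identity is immediate. The second holds because $P$, applied coordinatewise, commutes with isometries. The third holds because the translates $gD$, over coset representatives $g$, form a fundamental domain for $\Gamma'$.

In particular $|\Phi|\in L^2(M)$, and the triangle inequality gives
$$
e^{-\mu}|\Phi|=|P\Phi|\le P|\Phi|. \tag{5}
$$

### The linear bound

**Proposition A.** *For each $\lambda<\rho^2$ there is $C$ such that $\mathcal N(\lambda,\Gamma')\le C\,[\Gamma:\Gamma']$ for every $\Gamma'\le\Gamma$ of finite index.*

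*Proof.* Let $\phi_1,\dots,\phi_J$ be orthonormal eigenfunctions on $\Gamma'\backslash X$ with eigenvalues at most $\lambda$. Put $F=(\Phi_1,\dots,\Phi_J)$ and $f=|F|$. By (4), $f$ is $\Gamma$-invariant and
$$
\|f\|^2=J,\qquad e^{-\lambda}f\le|PF|\le Pf .
$$
The number $P\phi_j(x)$ is the inner product of $\phi_j$ with $p_1^{\Gamma'}(x,\cdot)$ in $L^2(\Gamma'\backslash X)$. So Bessel's inequality and (2) give
$$
e^{-2\lambda}\sum_j\phi_j(x)^2\le\sum_j\big(P\phi_j(x)\big)^2\le p_2^\Gamma(x,x).
$$
The right side is $\Gamma$-invariant. Summing over the $d$ points $gx$, $g\in Q$, we get $f(x)^2\le d\,e^{2\lambda}p_2^\Gamma(x,x)$. The Lemma now yields
$$
c\sqrt J\le\int_B f\le\sqrt d\;e^{\lambda}\int_B p_2^\Gamma(x,x)^{1/2}\,dx .
$$
The last integral is finite and does not depend on $\Gamma'$. ∎

### The gap

**Proposition B.** *Suppose $\delta>\rho$, and let $\kappa>0$. There is $\varepsilon>0$ such that, for every $\kappa$-expanding $\Gamma'$ and every $\mu<\lambda_\delta+\varepsilon$, the multiplicity of $\mu$ on $\Gamma'\backslash X$ is at most its multiplicity on $M$.*

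*Proof.* Fix $\lambda\in(\lambda_\delta,\rho^2)$, take $B$ and $c$ from the Lemma, and put
$$
m=\inf\{p_1(x,\sigma y):x,y\in B,\ \sigma\in S\}>0,\qquad
\varepsilon=\min\{\lambda-\lambda_\delta,\ \kappa mc^2\}.
$$
The map $\phi\mapsto\sum_{g\in Q}\phi(g\,\cdot)$ sends the $\mu$-eigenspace of $\Gamma'\backslash X$ to that of $M$. We show that it is injective when $\mu<\lambda_\delta+\varepsilon$.

Suppose $\phi\neq0$ lies in its kernel. Then every vector $\Phi(y)$ has coordinate sum zero. Put $f=|\Phi|$. By (4),
$$
e^{-\mu}\Phi(x)=\int_D\ \sum_{\gamma\in\Gamma}p_1(x,\gamma y)\,\pi(\gamma)\Phi(y)\,dy .
$$
The integrand has norm at most $p_1^\Gamma(x,y)f(y)$.

When $x,y\in B$, we improve this by splitting off $m\sum_{\sigma\in S}\pi(\sigma)\Phi(y)$. By (3), this part has norm at most $m(\#S-\kappa)f(y)$. The remaining coefficients are nonnegative and sum to $p_1^\Gamma(x,y)-m\,\#S$. So for $x,y\in B$ the integrand has norm at most $(p_1^\Gamma(x,y)-\kappa m)f(y)$. Integrating in $y$ gives
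$$
e^{-\mu}f\le Pf-\kappa m\Big(\int_B f\Big)\mathbf 1_B .
$$

Take the inner product with $f$. The norm of $P$ on $L^2(M)$ is $e^{-\lambda_\delta}$. The Lemma applies to $f$ by (5), since $\mu\le\lambda$. Hence
$$
e^{-\mu}\|f\|^2\le e^{-\lambda_\delta}\|f\|^2-\kappa m\Big(\int_B f\Big)^2
\le\big(e^{-\lambda_\delta}-\kappa mc^2\big)\|f\|^2 .
$$
The function $e^{-t}$ is decreasing and $1$-Lipschitz on $[0,\infty)$, so $\mu-\lambda_\delta\ge\kappa mc^2\ge\varepsilon$. This is a contradiction. ∎

### Proof of the Theorem

By (5), every eigenvalue $\mu$ of a finite cover satisfies $e^{-\mu}\le\|P\|_{L^2(M)\to L^2(M)}$. So $\mu$ is at least the bottom of the spectrum of $M$, and the left side of (1) vanishes when $s>\delta$. This settles the case $\delta\le\rho$, and we may assume $\rho<s\le\delta$.

By (E) and Proposition B, every eigenvalue of $\Gamma(q)\backslash X$ below $\lambda_\delta+\varepsilon$ is an eigenvalue of $M$, with $\varepsilon$ independent of $q$. Since $\lambda_\delta$ is isolated in the spectrum of $M$, it follows that $\eta_*>0$. Take any $\eta\in(0,\eta_*]$.

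*If $\delta-s\ge\eta$,* the exponent in (1) is at least $1$, so (1) follows from Proposition A.

*If $0\le\delta-s<\eta$,* then $s_{1,q}<s$ for all but finitely many $q$. For these $q$, Proposition B gives
$$
\mathcal N(\lambda_s,\Gamma(q))=\mathcal N(\lambda_\delta,\Gamma(q))\le\mathcal N(\lambda_\delta,\Gamma).
$$
For each remaining $q$ the count is finite by Proposition A. So the left side of (1) is bounded in $q$. The exponent is nonnegative, so (1) holds. ∎

The same proof applies word for word to square-free $q$ coprime to $q_0$, with $\eta_*$ taken along those levels. More generally, it applies to any sequence of finite-index subgroups that are $\kappa$-expanding for a fixed $\kappa>0$, whether or not they are normal.

## 4. Two remarks

Neither remark is used above.

**Remark 1 (expansion is necessary).** Consider the basic case where $\Gamma$ comes from a subgroup of $\mathrm{SL}_2(\mathbb Z)$ and $\delta>\frac12$. For large primes $q$, strong approximation shows that $\Gamma/\Gamma(q)$ is $\mathrm{SL}_2(\mathbb F_q)$ or its quotient by the centre. This group has order less than $q^3$, and its nontrivial representations have dimension at least $(q-1)/2$.

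Fix $s>\frac12$ with $0<\delta-s<\eta/3$. Then (1) gives $\mathcal N(\lambda_s,\Gamma(q))=o(q)$. For large $q$, all eigenfunctions with eigenvalue at most $\lambda_s$ are therefore $\Gamma$-invariant. This is a uniform spectral gap, which implies expansion by [BGS, Theorem 1.2]. So any proof of the Theorem must use or reprove the Bourgain–Gamburd theorem for these groups.

**Remark 2 (limit multiplicity).** The proof of Proposition A also gives the qualitative form of Lutsko's theorem [Lu], without the collar lemma. Fix $\lambda<\rho^2$ and apply Bessel's inequality at time $t\ge1$. Since $\Gamma(q)$ is normal, $p_{2t}^{\Gamma(q)}(x,x)$ is $\Gamma$-invariant, and we obtain
$$
c\left(\frac{\mathcal N(\lambda,\Gamma(q))}{[\Gamma:\Gamma(q)]}\right)^{1/2}
\le e^{t\lambda}\int_B p_{2t}^{\Gamma(q)}(x,x)^{1/2}\,dx .
$$
Each $\gamma\ne e$ lies in only finitely many $\Gamma(q)$. By dominated convergence, as $q\to\infty$ through all integers, the right side tends to $e^{t\lambda}\operatorname{vol}(B)\,p_{2t}(o,o)^{1/2}$, where $o\in X$ is any point. The spectrum of $X$ is $[\rho^2,\infty)$, so
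$$
p_{2t}(o,o)^{1/2}=\|p_t(o,\cdot)\|_{L^2(X)}\le e^{-\rho^2(t-1)}\|p_1(o,\cdot)\|_{L^2(X)}.
$$
Letting $t\to\infty$ shows that $\mathcal N(\lambda,\Gamma(q))=o([\Gamma:\Gamma(q)])$.
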